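\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\PCoh}{PCoh}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
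\newcommand{\WW}{\mathbb W}
\newcommand{\BB}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ban}{\mathsf{Ban}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Rp}{R^{\mathrm{perf}}_{\Delta}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}

\title{Perfect-Prismatic Complexes and Shtukas in Families\\ over Arbitrary Perfect Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"uthge proved that perfect-prismatic $F$-crystals over an adically complete ring $R$ are the same as families of shtukas over $\Spd R$. We extend this from vector bundles to perfect and pseudo-coherent complexes, so that it also compares cohomology. We then remove the assumption that the base is formal. For every perfect topological ring $R$ with a perfect subring $R^+$, every non-archimedean local field and any number of legs, we describe shtukas over $\Spd(R,R^+)$ by Witt vectors with growth conditions. Over the big diamond of an affine perfect variety they are overconvergent $F$-crystals. An example shows that the equivalence fails for arbitrary complexes.
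\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the most concrete case of our results. For an affinoid perfectoid space $S=\Spa(B,B^+)$ of characteristic $p$ with pseudouniformizer $\varpi$, put $\cY_S=\Spa W(B^+)\setminus V([\varpi])$. A \emph{perfect $\cY$-complex} on a v-sheaf $X$ is a family of perfect complexes on the spaces $\cY_S$, one for each map $S\to X$, coherently compatible with pullback.

\begin{thm}[Theorems \ref{thm:prismatic} and \ref{thm:frob}]\label{intro:special}
For every integral perfectoid ring $A$, pullback is an equivalence of symmetric monoidal stable $\infty$-categories
\[\Perf(\Ainf(A))\isom\{\text{perfect $\cY$-complexes on }\Spd A\}.\]
It identifies Breuil--Kisin--Fargues modules in perfect complexes with families of shtukas in perfect complexes whose leg is given by $A$.
\end{thm}

\subsection*{From vector bundles to complexes}

For vector bundles, statements of this kind were obtained in several stages.
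\begin{enumerate}
\item Ansch\"utz \cite{Ans} identified vector bundles on the Fargues--Fontaine curve over $\Spd k$ with isocrystals, for $k$ algebraically closed. Pappas--Rapoport \cite[\S2.3]{PR} and Gleason--Ivanov--Zillinger \cite{GIZ} treated discrete perfect rings, including shtukas with leg at $p=0$.
\item Kim \cite{Kim} showed that v-vector bundles on $\Spd(R,R)$ are finite projective $R$-modules when $R$ is discrete and perfect.
\item G\"uthge \cite[Theorems 1.9, 1.10 and 4.8]{Gut} proved the equivalence over all adically complete rings, with or without Frobenius and with group structure. His proof combines Kim's theorem, Sen theory, and the extension of vector bundles over products of points.
\end{enumerate}
For perfect complexes there are descent theorems on each side separately \cite{Ito,And,ALB}. There is also a theory of solid sheaves on $\cY$ over any small v-stack, which has been studied on examples such as $\Spd\FF_p$ \cite{ALBM}. The closest comparison result that we know is due to Hauck \cite[\S2]{Hau}. He shows that perfect complexes on the locus $|p|<1$ in the stack of norms, taken modulo rescaling, are perfect complexes over $\ZZ_p$. This is a counterpart of the case $A=\FF_p$ in a different formalism.

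Our first main theorem is the derived form of (3). Throughout, $\cP$ stands for pseudo-coherent complexes, perfect complexes, or perfect complexes with Tor-amplitude in a fixed interval.

\begin{thm}[Theorems \ref{thm:prismatic} and \ref{thm:frob}]\label{intro:prismatic}
Let $R$ be complete for a finitely generated ideal $I$ containing $p$, and let $\Rp$ be its perfect-prismatic site. Pullback is an equivalence
\[\cP(\Rp)\isom\cP(\cY_{\Spd R}).\]
It induces an equivalence between perfect-prismatic $F$-crystals on $R$ and shtukas with fixed leg on $\Spd R$, both with coefficients in $\cP$.
\end{thm}

In particular, corresponding objects have the same cohomology and the same higher extension groups. For Tor-amplitude $[0,0]$ we recover G\"uthge's theorem, with an independent proof.

\subsection*{Beyond formal bases}

Theorem \ref{intro:prismatic} concerns $\Spd(R,R^+)$ only when $R^+=R$ and the topology is adic. In characteristic $p$ both restrictions can be dropped. Let $E$ be a non-archimedean local field with uniformizer $\pi$ and residue field $\FF_q$. By a \emph{pair} $(R,R^+)$ we mean any perfect topological $\FF_q$-algebra with any perfect subalgebra. Let $\nu$ run through the continuous power-multiplicative seminorms on $R$ that are bounded by $1$ on $R^+$. Write $R_\nu$ for the completion, and put
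\[\WW(R_\nu)=\Big\{\sum_{n\ge0}[a_n]\pi^n\in W(R_\nu)\ :\ \nu(a_n)2^{-n}\to0\Big\}.\]

\begin{thm}[Theorems \ref{thm:pairs} and \ref{thm:frob}]\label{intro:pairs}
For every pair $(R,R^+)$, pullback is an equivalence
\[\lim_\nu\cP(\WW(R_\nu))\isom\cP(\cY_{\Spd(R,R^+)}).\]
For every $\xi\in W(R^+)$ it matches Frobenius structures with poles along $\xi$, so any finite number of legs is allowed. The same holds away from $\pi=0$, with $\WW(R_\nu)$ replaced by the completion of $\WW(R_\nu)[1/\pi]$.
\end{thm}

For a complete adic ring $R=R^+$ the left side is just $\cP(W(R))$. In general the growth conditions are necessary, as the following case shows.

\begin{thm}[Corollary \ref{cor:dagger}]\label{intro:dagger}
Let $R$ be the perfection of an algebra of finite type over a perfect field $k\supset\FF_q$, with the discrete topology. Shtukas with leg at $\pi=0$ on the big diamond $\Spd(R,k)$ are equivalent to finite projective modules $M$ over the overconvergent Witt vectors $W^\dagger(R)$ with an isomorphism $\varphi^*M[1/\pi]\cong M[1/\pi]$. The same holds for perfect complexes.
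\end{thm}

For vector bundles, the part of Theorem \ref{intro:pairs} away from $\pi=0$ was known when $R=R^+$ is discrete \cite{GIZ} or is a ring of integral elements in a perfectoid Tate ring \cite[\S4.5]{Gut}. An extension to perfect complexes is alluded to in \cite{GIZ}, and we claim no novelty for that discrete rational case.

Some finiteness condition on the complexes is needed. For arbitrary complexes of modules, the functor of Theorem \ref{intro:pairs} is fully faithful but can fail to be essentially surjective (Proposition \ref{prop:sharp}). We make no claim about solid or nuclear modules.

\subsection*{Proof strategy}

We allow all perfect Banach algebras as test objects, whether or not they have a pseudouniformizer. Such an algebra $C$ acquires one when we adjoin a variable $t$ with $|t|=1/2$, together with its inverse and its $p$-power roots. The central result, Theorem \ref{thm:descent}, says that pseudo-coherent complexes over any Banach ring descend along this extension. The constant coefficient contracts the \v Cech complex, and the other coefficients produce enough invariant sections.

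The \v Cech nerve used here sees only the locus $|t_0|=|t_1|$, which is much smaller than the fibre product of v-sheaves. We never compute on the rest of that fibre product. Instead we let the norm vary and use transitivity of Kan extensions (Proposition \ref{prop:kan}). No v-descent, arc descent or Sen theory is needed.

Several ingredients have precedents. Banach rings as test objects, and their covers by Gauss norms, go back to Berkovich and are used systematically in \cite{KL,Sch}. Arguing with a module splitting is familiar from sousperfectoid rings \cite[\S6.3]{SW}. Descent of pseudo-coherent complexes along completed tensor products in rigid geometry is the subject of \cite{Mat}.

\subsection*{Structure of the paper}

Sections 2 and 3 set up the two sides and the functors between them. Section 4 proves the equivalences and gives the counterexample. Section 5 adds Frobenius and group structure and works out two special cases.

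\subsection*{Notation and conventions}

The field $E$ may have either characteristic, and $W=W_{\mathcal O_E}$ denotes the ramified Witt vectors, with $q$-Frobenius $\varphi$. Whenever prisms or integral perfectoid rings occur, $E=\QQ_p$. For a perfect $\FF_q$-algebra $R$ and $x\in W(R)$ we write $x=\sum[x_n]\pi^n$ and call the $x_n$ the \emph{coordinates} of $x$.

For a ring $\Lambda$, $\cD(\Lambda)$ is its derived $\infty$-category, and tensor products of complexes are derived. The symbol $\cP$ denotes one of $\PCoh$, $\Perf$ and $\Perf^{[a,b]}$, and $\Vect=\Perf^{[0,0]}$. For a pro-ring $(\Lambda_i)_i$ we put $\cP((\Lambda_i)_i)=\lim_i\cP(\Lambda_i)$, and likewise for $\cD$. All rings lie in a fixed universe, and limits of categories are formed in a larger one. We use cofinality and Kan extensions as in \cite[\S4.1, \S4.3]{HTT}.

\section{The schematic side}

\subsection{Witt vectors with a growth condition}

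A \emph{seminorm} on a ring is a function to $\mathbb R_{\ge0}$ with $|0|=0$, $|1|\le1$, $|a-b|\le\max(|a|,|b|)$ and $|ab|\le|a||b|$. A \emph{Banach ring} is a ring that is separated and complete for a given seminorm. It need not contain a topologically nilpotent unit.

\begin{defn}
Let $\Ban$ be the category of perfect Banach $\FF_q$-algebras $C$ with $|c^p|=|c|^p$ for all $c$. Its morphisms are the $\FF_q$-algebra maps that do not increase norms. For $C\in\Ban$ and $x\in W(C)$ put
\[\|x\|=\sup_n|x_n|2^{-n}\in[0,\infty],\qquad \WW(C)=\{x\in W(C):|x_n|2^{-n}\to0\}.\]
\end{defn}

The next lemma is standard for Tate rings \cite[\S5.1]{KL}. We include the argument because our rings are more general.

\begin{lemma}\label{lem:banach}
The set $\WW(C)$ is a subring of $W(C)$ and a Banach ring under $\|\cdot\|$, on which the coordinates are continuous. Moreover $\|\pi x\|=\|x\|/2$ and $\WW(C)/\pi=C$.
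\end{lemma}

\begin{proof}
The coordinate $(x\pm y)_n$ is a universal polynomial over $\FF_q$, with exponents in $\ZZ[1/p]_{\ge0}$, in the $x_i,y_i$ with $i\le n$. It is homogeneous of degree one, because multiplication by $[c]$ multiplies every coordinate by $c$. Hence
\begin{equation}\label{eq:homog}
|(x\pm y)_n|\le\max_{i\le n}\max(|x_i|,|y_i|).
\end{equation}
So $\|\cdot\|$ is ultrametric. The sets $\{\|x\|\le r\}$ are $\pi$-adically closed and $xy=\sum[x_iy_j]\pi^{i+j}$, so the elements of finite norm form a normed ring. By \eqref{eq:homog}, $\WW(C)$ is a closed additive subgroup of this ring. It is topologically generated by the elements $[c]\pi^n$, and is therefore a subring.

The polynomial $(x+y)_n-x_n$ vanishes for $y=0$. It thus tends to $0$ with $\|y\|$, uniformly for bounded $\|x\|$. So the coordinates are continuous, and those of a Cauchy sequence $x^{(k)}$ converge. Let $x\in W(C)$ have the limits as its coordinates. Then $(x-x^{(k)})_n=\lim_l(x^{(l)}-x^{(k)})_n$, whence $\|x-x^{(k)}\|\le\sup_{l\ge k}\|x^{(l)}-x^{(k)}\|\to0$. This proves completeness. The last two claims are clear from the definition.
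\end{proof}

\begin{defn}
Extend the norm to $\WW(C)[1/\pi]$ by $\|\pi^{-n}x\|=2^n\|x\|$, and let $\BB(C)$ be the completion. For any Banach ring $\Lambda$, define the \emph{Gauss torus}
\[\Lambda\{t\}=\Big\{\sum_{e\in\ZZ[1/p]}a_et^e\ :\ |a_e|2^{-e}\to0\Big\},\qquad\Big|\sum a_et^e\Big|=\max_e|a_e|2^{-e}.\]
Here convergence means that only finitely many terms exceed any given $\varepsilon>0$. The Banach rings $\Lambda^{(n)}=\Lambda\{t_0\}\cdots\{t_n\}$ form a cosimplicial $\Lambda$-algebra, where $\alpha\colon[m]\to[n]$ acts by $t_i\mapsto t_{\alpha(i)}$.
\end{defn}

If $C\in\Ban$, then also $C\{t\}\in\Ban$.

\begin{lemma}\label{lem:torus}
For $C\in\Ban$, sending $t^e$ to $[t^e]$ gives isometric isomorphisms $\WW(C)\{t\}\cong\WW(C\{t\})$ and $\BB(C)\{t\}\cong\BB(C\{t\})$. Hence $\WW(C)^{(\bullet)}\cong\WW(C^{(\bullet)})$ and $\BB(C)^{(\bullet)}\cong\BB(C^{(\bullet)})$.
\end{lemma}

\begin{proof}
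The ring map $\iota\colon\WW(C)\{t\}\to\WW(C\{t\})$ does not increase norms. It suffices to check that it is isometric on finite sums $x=\sum[c_{e,n}]\pi^nt^e\neq0$. Put $r=\|x\|=\max|c_{e,n}|2^{-n-e}$, and let $n_0$ be the least $n$ for which the maximum is attained. The terms of $\iota(x)$ with $n<n_0$ have norm less than $r$. The sum of the other terms has $n_0$-th coordinate $\sum_ec_{e,n_0}t^e$, whose norm is $2^{n_0}r$. Thus $\|\iota(x)\|=r$.

For $c=\sum c_et^e\in C\{t\}$ put $\tilde c=\sum[c_e]t^e$, so that $\|\tilde c\|=|c|$. By \eqref{eq:homog} and continuity, every coordinate of $[c]-\iota(\tilde c)$ has norm at most $|c|$, and the zeroth coordinate vanishes. So $\|[c]-\iota(\tilde c)\|\le|c|/2$. For $y\in\WW(C\{t\})$ it follows that
\[\Big\|y-\iota\Big(\sum_n\widetilde{y_n}\,\pi^n\Big)\Big\|\le\|y\|/2.\]
Iterating, the image of $\iota$ is dense. It is also closed, so $\iota$ is bijective. Inverting $\pi$ and completing gives the claim for $\BB$.
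\end{proof}

\subsection{The pro-rings attached to a pair}

\begin{defn}
A \emph{pair} $(R,R^+)$ is a perfect topological $\FF_q$-algebra $R$ with a perfect $\FF_q$-subalgebra $R^+$. Morphisms are continuous $\FF_q$-algebra maps that respect the subalgebras. Let $\cN(R,R^+)$ be the set of continuous seminorms $\nu$ on $R$ with $\nu(a^p)=\nu(a)^p$ and $\nu(R^+)\le1$. It is directed under the pointwise order, since it is stable under $\max$. Writing $R_\nu\in\Ban$ for the separated completion, we define pro-rings
\[\WW(R,R^+)=(\WW(R_\nu))_{\nu\in\cN(R,R^+)},\qquad\BB(R,R^+)=(\BB(R_\nu))_{\nu\in\cN(R,R^+)}.\]
\end{defn}

Seminorms pull back, so these pro-rings are functorial in the pair. Let $\Ban_{(R,R^+)}$ be the category of $C\in\Ban$ equipped with a morphism of pairs $f\colon(R,R^+)\to(C,C^{\le1})$. In it there is a unique map $R_\nu\to C$ if $|f(\cdot)|\le\nu$, and none otherwise. So $\nu\mapsto R_\nu$ is a left adjoint, and for every functor $F$ to spaces or $\infty$-categories
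\begin{equation}\label{eq:coinitial}
\lim_{C\in\Ban_{(R,R^+)}}F(C)=\lim_{\nu\in\cN(R,R^+)}F(R_\nu).
\end{equation}

\begin{lemma}\label{lem:adic}
Let $R$ be a perfect $\FF_q$-algebra that is complete for a finitely generated ideal $J$, with the $J$-adic topology. Then
\[\nu_0(a)=\inf\{2^{-n/p^k}:n,k\ge0,\ a^{p^k}\in J^n\}\]
is a norm defining the topology, and the norms $\nu_0^{1/q^m}$, $m\ge0$, are cofinal in $\cN(R,R)$. In particular $\WW(R,R)$ is the constant pro-ring $W(R)$.
\end{lemma}

\begin{proof}
If $a^{p^k}\in J^n$ then $a^{p^{k+1}}\in J^{pn}$. So one may use the same $k$ for two given elements, and $\nu_0$ is a seminorm with $\nu_0(a^p)=\nu_0(a)^p$ and $\nu_0(J^n)\le2^{-n}$.

Let $J$ have $r$ generators, and suppose $\nu_0(a)<2^{-n-r}$. Then $a^{p^k}\in J^{(n+r)p^k}$ for some $k$. A monomial of degree $(n+r)p^k$ in $r$ elements is divisible by the $p^k$-th power of a monomial of degree $n$. Taking $p^k$-th roots gives $a\in J^n$. Thus $\nu_0$ defines the topology.

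Let $\nu\in\cN(R,R)$. The generators of $J$ are topologically nilpotent and $\nu\le1$, so $\nu(J)\le2^{-1/q^m}$ for some $m$. Then $\nu\le\nu_0^{1/q^m}$. Finally, $R$ is complete for each $\nu_0^{1/q^m}$, and the growth condition is vacuous because these norms are bounded by $1$.
\end{proof}

\subsection{Complexes on the perfect-prismatic site}

\begin{defn}\label{def:prismatic}
Let $R$ be complete for a finitely generated ideal $I\ni p$. Let $\mathcal A_R$ be the category of $I$-adically complete integral perfectoid $R$-algebras; its opposite underlies the perfect-prismatic site $\Rp$. Put
\[\cP(\Rp)=\lim_{A\in\mathcal A_R}\cP(W(A^\flat)).\]
\end{defn}

For $\cP=\Vect$ these are the bundles on the perfect-prismatic site of \cite[\S2.2]{Gut}.

\section{The adic side}

\subsection{$\cY$-complexes}

For an affinoid perfectoid space $S=\Spa(B,B^+)$ over $\FF_q$ put $\cY_S=\Spa W(B^+)\setminus V([\varpi])$ and $Y_S=\cY_S\setminus V(\pi)$. These are analytic adic spaces. On such a space, $U\mapsto\cP(\mathcal O(U))$ is a sheaf of $\infty$-categories on the affinoid open subsets \cite[Theorem 1.4]{And}. We write $\cP(\cY_S)$ and $\cP(Y_S)$ for its global sections.

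\begin{defn}
For a presheaf $X$ on affinoid perfectoid spaces over $\FF_q$, the categories of \emph{integral} and \emph{rational $\cY$-complexes} on $X$ are
\[\cP(\cY_X)=\lim_{S\to X}\cP(\cY_S),\qquad\cP(Y_X)=\lim_{S\to X}\cP(Y_S).\]
For a pair $(R,R^+)$, the presheaf $\Spd(R,R^+)$ sends $\Spa(B,B^+)$ to the set of morphisms of pairs $(R,R^+)\to(B,B^+)$.
\end{defn}

For a Huber pair this is the usual v-sheaf. For $\cP=\Vect$ we obtain the $\cY$-bundles of \cite[\S3.2]{Gut}.

\begin{lemma}\label{lem:tate}
Let $S=\Spa(B,B^+)$ be affinoid perfectoid over $\FF_q$. Naturally in $S$, the pro-rings $\WW(B,B^+)$ and $\BB(B,B^+)$ are the pro-rings of functions on the quasi-compact open subsets of $\cY_S$ and of $Y_S$. In particular
\[\cP(\WW(B,B^+))=\cP(\cY_S),\qquad\cP(\BB(B,B^+))=\cP(Y_S).\]
\end{lemma}

\begin{proof}
Let $|b|=\inf\{2^{-e}:e\in\ZZ[1/p],\ b\in\varpi^eB^+\}$ be the spectral norm, and put $\mu_m=\max(|\cdot|^{q^m},|\cdot|^{1/q^m})$ for $m\ge0$. Each $\mu_m$ lies in $\cN(B,B^+)$ and defines the topology of $B$.

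Let $\nu\in\cN(B,B^+)$. By continuity $\nu(\varpi)<1$, so for large $m$ we have $\nu(\varpi)\le2^{-1/q^m}$ and $\nu(\varpi^{-1})\le2^{q^m}$. For $b\in\varpi^eB^+$ this gives $\nu(b)\le2^{-e/q^m}$ if $e\ge0$, and $\nu(b)\le2^{-eq^m}$ if $e<0$. Hence $\nu\le\mu_m$, and the $\mu_m$ are cofinal.

Now $\WW(B_{\mu_m})$ consists of the series $\sum[b_n]\pi^n$ with $\varpi^{n/q^m}b_n\to0$. The ring $\BB(B_{\mu_m})$ arises from it by inverting $\pi$ and completing for the maximum of two Gauss norms. These are the standard descriptions of the rings of functions on the affinoid subsets
\[\{|\pi|^{q^m}\le|[\varpi]|\}\subset\cY_S,\qquad\{|\pi|^{q^m}\le|[\varpi]|,\ |[\varpi]|^{q^m}\le|\pi|\}\subset Y_S;\]
see \cite[\S5.1, \S8.7]{KL}, \cite[\S11.2]{SW} and \cite[\S II.1]{FS}. These subsets exhaust the two spaces. The identifications are the identity on the dense subrings $W(B^+)[1/[\varpi]]$ and $W(B^+)[1/(\pi[\varpi])]$, so they are natural in $S$.
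\end{proof}

\subsection{Tilting and the comparison functors}

For $R$ as in Definition \ref{def:prismatic}, a point of $\Spd R$ with values in $\Spa(B,B^+)$ is an untilt $(B^\sharp,B^{\sharp+})$ with a continuous map $R\to B^{\sharp+}$. We recall the following well-known fact.

\begin{lemma}\label{lem:tilt}
Let $A\in\mathcal A_R$ carry the $I$-adic topology, and put $J=\ker(A^\flat\to A/IA)$. Then $J$ is finitely generated and $A^\flat$ is $J$-adically complete. For the $J$-adic topology, $\Spd A=\Spd(A^\flat,A^\flat)$.
\end{lemma}

\begin{proof}
Write $A=W(A^\flat)/(\xi)$, where $\xi=\sum[a_n]p^n$ and $a_1$ is a unit \cite[\S3.2]{BMS}. Since $A/p=A^\flat/a_0$, the ideal $J$ is finitely generated and contains $a_0$. For $n\geq 1$, a congruence $x\equiv y$ modulo $I^nA$ implies $x^p\equiv y^p$ modulo $I^{n+1}A$. Hence the usual limit argument gives $\lim_{x\mapsto x^p}A=\lim_\varphi A/IA$. This says $A^\flat=\lim_nA^\flat/\varphi^n(J)$, which is the $J$-adic completion because $J$ is finitely generated.

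A map $A\to B^{\sharp+}$ tilts to a map $A^\flat\to B^+$. These maps are continuous if and only if the generators of $I$, respectively $J$, become topologically nilpotent. The two conditions agree, because $B^{\sharp+}/B^{\sharp\circ\circ}=B^+/B^{\circ\circ}$. Conversely, a continuous map $A^\flat\to B^+$ sends $\xi$ to a primitive element of degree one, up to a unit. It thus gives an untilt $B^{\sharp+}=W(B^+)/(\xi)$ under $A$. The constructions are mutually inverse, since such an element generates the kernel of $W(B^+)\to B^{\sharp+}$ whenever it lies in that kernel \cite[\S6.2]{SW}.
\end{proof}

\begin{constr}\label{constr}
(1) For a pair $(R,R^+)$, base change along all maps $(R,R^+)\to(B,B^+)$ to perfectoid Huber pairs gives, by Lemma \ref{lem:tate}, functors
\[\cP(\WW(R,R^+))\to\cP(\cY_{\Spd(R,R^+)}),\qquad\cP(\BB(R,R^+))\to\cP(Y_{\Spd(R,R^+)}).\]

(2) Let $R$ be as in Definition \ref{def:prismatic}, and consider a point $S=\Spa(B,B^+)\to\Spd R$. The ring $B^{\sharp+}$ is integral perfectoid. It is complete for a pseudouniformizer that divides every element of some power of $I$, so it is $I$-adically complete \cite[Tag 090T]{Stacks}. Evaluating at $B^{\sharp+}\in\mathcal A_R$ and pulling back from $W(B^+)$ to $\cY_S$ defines a functor $\cP(\Rp)\to\cP(\cY_{\Spd R})$. On vector bundles it is the functor of \cite{Gut}.
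\end{constr}

All these functors are compatible with tensor products.

\section{Equivalence of the two sides}

\subsection{Descent along the Gauss torus}

An object of $\Tot\cD(\Lambda^{(\bullet)})$ is a cosimplicial module $P^\bullet$ over $\Lambda^{(\bullet)}$ whose structure maps $P^m\otimes_{\Lambda^{(m)}}\Lambda^{(n)}\to P^n$ are isomorphisms. The functor $M\mapsto M\otimes_\Lambda\Lambda^{(\bullet)}$ has right adjoint $\Tot$. We write $d^i$ for the coface map that omits the variable $t_i$.

\begin{thm}\label{thm:descent}
Let $\Lambda$ be any Banach ring.
\begin{enumerate}
\item The functor $\cD(\Lambda)\to\Tot\cD(\Lambda^{(\bullet)})$ is fully faithful. For every $P^\bullet$ in its target,
\begin{equation}\label{eq:inv}
H^j(\Tot P^\bullet)=\ker\big(d^0-d^1\colon H^j(P^0)\to H^j(P^1)\big).
\end{equation}
\item The functor $\cP(\Lambda)\to\Tot\cP(\Lambda^{(\bullet)})$ is an equivalence.
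\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a contraction.} Put $\Lambda^{(-1)}=\Lambda$. For $n\ge0$ let $h\colon\Lambda^{(n)}\to\Lambda^{(n-1)}$ take the coefficient of $t_0^0$ and rename $t_{i+1}$ as $t_i$. This map is linear over $d^0\colon\Lambda^{(n-1)}\to\Lambda^{(n)}$, and
\begin{equation}\label{eq:h}
hd^0=\id,\qquad hd^{i+1}=d^ih.
\end{equation}
For $n\ge1$, identify $P^n$ with $P^{n-1}\otimes_{\Lambda^{(n-1)},d^0}\Lambda^{(n)}$ and define $h=\id\otimes h\colon P^n\to P^{n-1}$. Since $d^{i+1}d^0=d^0d^i$, the map $d^{i+1}\colon P^n\to P^{n+1}$ is identified with $d^i\otimes d^{i+1}$. So \eqref{eq:h} also holds on $H^j(P^n)$ for $n\ge1$. With $\partial=\sum(-1)^id^i$ we get $h\partial+\partial h=\id$ on these groups.

Thus the second page $H^n(H^j(P^\bullet))$ of the spectral sequence of $\Tot P^\bullet$ is concentrated in the column $n=0$. The spectral sequence therefore converges completely and gives \eqref{eq:inv}.

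If $P^\bullet=M\otimes_\Lambda\Lambda^{(\bullet)}$, then $\id_M\otimes h$ contracts the whole augmented complex $H^j(M)\to H^j(P^\bullet)$. So the unit $M\to\Tot P^\bullet$ is an isomorphism. This proves (1).

\emph{Step 2: invariants generate the top cohomology.} Suppose that $P^0$ is pseudo-coherent and lies in $\cD^{\le m}$. Put $K^n=H^m(P^n)$. Then $K^0$ is finitely generated, and $K^n$ is its underived base change along any structure map. Call $x\in K^0$ \emph{invariant} if $d^0x=d^1x$. We claim that finitely many invariant elements generate $K^0$.

For every $x\in K^0$ the element $hd^1x$ is invariant. Indeed, by \eqref{eq:h},
\[d^0hd^1x=hd^1d^1x=hd^2d^1x=d^1hd^1x.\]
Choose generators $x_1,\dots,x_r$ of $K^0$ over $\Lambda^{(0)}=\Lambda\{t\}$. The $d^0x_k$ generate $K^1$, so we can write
\[d^1x_j=\sum_kg_{jk}\,d^0x_k,\qquad g_{jk}=\sum_et_0^e\,g_{jk,e}(t_1)\in\Lambda^{(1)},\]
where $g_{jk,e}\in\Lambda\{t\}$ and $|g_{jk,e}|2^{-e}\to0$. The elements
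\[y_{j,e}:=hd^1(t^{-e}x_j)=\sum_kg_{jk,e}\,x_k\]
are invariant. Applying the codegeneracy $t_0,t_1\mapsto t$ to the formula for $d^1x_j$ gives
\[x_j=\sum_k\Big(\sum_et^eg_{jk,e}\Big)x_k,\]
and the inner sums converge in $\Lambda\{t\}$. For a large finite set $T$ of exponents we therefore have
\[\sum_{e\in T}t^ey_{j,e}=x_j-\sum_k\varepsilon_{jk}x_k\qquad\text{with }|\varepsilon_{jk}|<1\text{ for all }j,k.\]
The matrix $1-(\varepsilon_{jk})$ is invertible by the geometric series. So the $y_{j,e}$ with $e\in T$ generate $K^0$. Note that no topology on $K^0$ was used.

\emph{Step 3: pseudo-coherent complexes.} Let $P^0$ be pseudo-coherent. We show that for every $m$ there are a perfect $\Lambda$-complex $L$ and a map $L\otimes\Lambda^{(\bullet)}\to P^\bullet$ whose cone $Q^\bullet$ has $Q^0\in\cD^{\le m}$. For large $m$ take $L=0$.

Suppose that $L$ is given for some $m$. By Step 2 and \eqref{eq:inv}, there is a map $\Lambda^s[-m]\to\Tot Q^\bullet$ whose adjoint $\Lambda^s[-m]\otimes\Lambda^{(\bullet)}\to Q^\bullet$ is surjective on $H^m$. The cone $Q_1^\bullet$ of this adjoint has $Q_1^0\in\cD^{\le m-1}$. The fibre of $P^\bullet\to Q_1^\bullet$ is an extension of the base changes of $\Lambda^s[-m]$ and $L$. By (1) it is the base change of a perfect complex. This completes the descending induction.

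Put $M=\Tot P^\bullet$. The cone of $L\to M$ is $\Tot Q^\bullet$, which lies in $\cD^{\le m}$ by \eqref{eq:inv}. As $m$ is arbitrary, $M$ is pseudo-coherent. In
\[L\otimes\Lambda^{(0)}\to M\otimes\Lambda^{(0)}\to P^0\]
the first map and the composite have cones in $\cD^{\le m}$, and hence so does the second map. This holds for all $m$, so $M\otimes\Lambda^{(\bullet)}\cong P^\bullet$. Thus (2) holds for $\PCoh$.

\emph{Step 4: Tor-amplitude.} Let $N$ be a $\Lambda$-module and put $N'=H^0(N\otimes_\Lambda\Lambda^{(0)})$. The map $h$ makes $N$ a direct summand of $N'$ over $\Lambda$. So $M\otimes_\Lambda N$ is a direct summand of $M\otimes_\Lambda N'=P^0\otimes_{\Lambda^{(0)}}N'$. If $P^0$ has Tor-amplitude in $[a,b]$, then so does $M$. A pseudo-coherent complex of finite Tor-amplitude is perfect \cite[Tag 0658]{Stacks}, which gives the remaining cases.
\end{proof}

\subsection{From Banach algebras to perfectoid spaces}

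Fix a pair $(R,R^+)$ and a functor $F$ from $\Ban_{(R,R^+)}$ to spaces or to $\infty$-categories. For a pair $(R',R'^+)$ under $(R,R^+)$ put
\[\widehat F(R',R'^+)=\lim_{C\in\Ban_{(R',R'^+)}}F(C).\]
By \eqref{eq:coinitial} this equals $\lim_\nu F(R'_\nu)$. Let $\cT$ be the category of perfectoid Huber pairs under $(R,R^+)$.

\begin{prop}\label{prop:kan}
Suppose that $F(C)\to\Tot F(C^{(\bullet)})$ is an equivalence for every $C\in\Ban_{(R,R^+)}$. Then
\[\widehat F(R,R^+)\isom\lim_{(B,B^+)\in\cT}\widehat F(B,B^+).\]
\end{prop}

\begin{proof}
For $C\in\Ban$ let $\Sigma(C)$ be the set of units $\tau$ with $|\tau|\le1/2$ and $|\tau^{-1}|\le2$. Let $\Ban^0\subset\Ban$ be the full subcategory where $\Sigma(C)\ne\emptyset$, and use the same superscript for the categories under a pair.

Given $C\to C'$ in $\Ban$, the maps $C^{(n)}\to C'$ under $C$ correspond to elements of $\Sigma(C')^{n+1}$. For $C'\in\Ban^0$ the simplicial set $\Sigma(C')^{\bullet+1}$ is contractible. By the cofinality criterion \cite[Theorem 4.1.3.1]{HTT},
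\[\lim_{C\to C',\ C'\in\Ban^0}F(C')=\Tot F(C^{(\bullet)})=F(C).\]
So $F$ is the right Kan extension of its restriction to $\Ban^0_{(R,R^+)}$. The same formula applies under any pair $(R',R'^+)$, and gives
\begin{equation}\label{eq:restrict}
\widehat F(R',R'^+)\isom\lim_{C\in\Ban^0_{(R',R'^+)}}F(C).
\end{equation}

If $\tau\in\Sigma(C)$, then $|\tau c|=|c|/2$ for all $c$. So $C$ is a complete perfect Tate ring with $C^\circ=C^{\le1}$, and $C\mapsto(C,C^{\le1})$ defines a functor $u\colon\Ban^0_{(R,R^+)}\to\cT$. For $(B,B^+)\in\cT$, the comma category of maps $(B,B^+)\to u(C)$ is $\Ban^0_{(B,B^+)}$. By \eqref{eq:restrict} for $(B,B^+)$, the right Kan extension of $F$ along $u$ is thus $\widehat F|_\cT$. Hence the second arrow in
\[\widehat F(R,R^+)\longrightarrow\lim_{\cT}\widehat F\longrightarrow\lim_{C\in\Ban^0_{(R,R^+)}}F(C)\]
is an equivalence. The composite is one by \eqref{eq:restrict} for $(R,R^+)$, so the first arrow is an equivalence too.
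\end{proof}

\subsection{Finishing the proofs}

\begin{thm}\label{thm:pairs}
For every pair $(R,R^+)$, the functors of Construction \ref{constr}(1) are equivalences
\[\cP(\WW(R,R^+))\isom\cP(\cY_{\Spd(R,R^+)}),\qquad\cP(\BB(R,R^+))\isom\cP(Y_{\Spd(R,R^+)}).\]
If $R=R^+$ is complete and adic with a finitely generated ideal of definition, the first source is $\cP(W(R))$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:torus} and Theorem \ref{thm:descent}(2), the functors $C\mapsto\cP(\WW(C))$ and $C\mapsto\cP(\BB(C))$ satisfy the hypothesis of Proposition \ref{prop:kan}. By Lemma \ref{lem:tate}, its conclusion is the first assertion. The second is Lemma \ref{lem:adic}.
\end{proof}

\begin{thm}\label{thm:prismatic}
Let $R$ be complete for a finitely generated ideal $I\ni p$. The functor of Construction \ref{constr}(2) is an equivalence $\cP(\Rp)\isom\cP(\cY_{\Spd R})$.
\end{thm}

\begin{proof}
For $A\in\mathcal A_R$, Lemma \ref{lem:tilt} and Theorem \ref{thm:pairs} give $\cP(W(A^\flat))=\cP(\cY_{\Spd A})$, naturally in $A$.

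Let $\cT_R$ be the category of perfectoid Huber pairs $(B,B^+)$ of characteristic $p$ with a map $S=\Spa(B,B^+)\to\Spd R$. Let $g\colon\cT_R\to\mathcal A_R$ send such an object to $B^{\sharp+}$. Every $R$-algebra map $A\to B^{\sharp+}$ is continuous for the $I$-adic topology on $A$, so the comma category of $A$ and $g$ is $\cT_A$. The right Kan extension of $S\mapsto\cP(\cY_S)$ along $g$ is therefore $A\mapsto\cP(\cY_{\Spd A})$. A functor and its right Kan extension have the same limit, so
\[\cP(\Rp)=\lim_{A\in\mathcal A_R}\cP(W(A^\flat))=\lim_{A\in\mathcal A_R}\cP(\cY_{\Spd A})=\cP(\cY_{\Spd R}).\]
The last identification evaluates at $A=B^{\sharp+}$, so the composite is the stated functor.
\end{proof}

\begin{rem}
Taking maps out of the unit, an object $M$ and its image $\mathcal E$ satisfy
\[R\!\lim_{A\in\mathcal A_R}M(A)\cong R\!\lim_{S\to\Spd R}R\Gamma(\cY_S,\mathcal E_S).\]
The proof also explains the observation of \cite[Remark 4.9]{Gut} that $\cY$-bundles on a perfectoid ring do not depend on its adic topology. That topology affects only the values of $\nu$ below $1$, and the growth condition does not see them.
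\end{rem}

\subsection{Failure for arbitrary complexes}

\begin{prop}\label{prop:sharp}
For every pair $(R,R^+)$ the functor
\[\cD(\WW(R,R^+))\to\lim_{(B,B^+)\in\cT}\cD(\WW(B,B^+))\]
is fully faithful. If $R=R^+$ is the discrete ring of eventually constant sequences in $\FF_q$, its essential image misses a family of flat modules.
\end{prop}

\begin{proof}
By \eqref{eq:coinitial}, objects $M,N$ of the source have values $M_C,N_C$ for all $C\in\Ban_{(R,R^+)}$. By Lemma \ref{lem:torus} and Theorem \ref{thm:descent}(1), Proposition \ref{prop:kan} applies to $C\mapsto\Map(M_C,N_C)$. This gives full faithfulness.

In the example, let $\epsilon_n\in R$ be the idempotent supported at $n$. For $C\in\Ban_{(R,R)}$ with a topologically nilpotent unit $\varpi$, let $\mathfrak b(C)\subset\WW(C)$ be the closed ideal generated by the $[\epsilon_n]$. Each $x\in\mathfrak b(C)$ is the convergent sum $\sum[\epsilon_n]x$. For a sequence $k=(k_n)$ of natural numbers tending to infinity, put $f_k=\sum[\varpi^{k_n}\epsilon_n]$. Write $k\prec l$ if $k-l$ is again such a sequence. This order is directed, since $\lfloor\min(k,k')/2\rfloor$ lies above $k$ and $k'$. We claim that the elements $f_k$ define an isomorphism
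\[\colim_k\WW(C)\isom\mathfrak b(C),\qquad\text{with transition maps }f_{k-l}.\]
Given $x\in\mathfrak b(C)$, choose $k$ growing so slowly that $[\varpi^{-k_n}\epsilon_n]x\to0$; then $x\in f_k\WW(C)$. If $f_ky=0$, then $[\epsilon_n]y=0$ for all $n$, so $f_{k-l}y=0$ for $l\succ k$. This proves the claim. Hence $\mathfrak b(C)$ is flat and commutes with base change in $C$, so it defines an object of the target.

Suppose that this object comes from $M\in\cD(W(R))$. Give $R$ the trivial norm and evaluate on $R^{(\bullet)}$. By Theorem \ref{thm:descent}(1), $M$ is the module $W(R)\cap\mathfrak b(R\{t\})$, and by assumption it generates $\mathfrak b(R\{t\})$. Taking the eventual value of a sequence kills $\mathfrak b$, so the image of $M$ in $R$ consists of finitely supported sequences. Every element in the image of $\mathfrak b(R\{t\})$ in $R\{t\}$ is then killed by almost all $\epsilon_n$. This is false for $\sum\epsilon_nt^n$.
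\end{proof}

\section{Adding Frobenius and group structure}

\subsection{Frobenius structure}

The $q$-Frobenius is a natural endomorphism of every pair. It induces an endomorphism $\varphi$ of $\WW(R,R^+)$, given by the isomorphisms $\varphi\colon\WW(R_{\nu^q})\to\WW(R_\nu)$, and likewise for $\BB$.

\begin{defn}
Let $(R,R^+)$ be a pair and $\xi\in W(R^+)$. A \emph{$\xi$-module} over $\WW(R,R^+)$ is an object $M\in\cP(\WW(R,R^+))$ with an isomorphism
\[\Phi\colon(\varphi^*M)[1/\xi]\isom M[1/\xi]\quad\text{in }\cP(\WW(R,R^+)[1/\xi]).\]
A \emph{$\xi$-shtuka} on $\Spd(R,R^+)$ is an object of the limit, over $(B,B^+)\in\cT$, of the categories of $\xi$-modules over $\WW(B,B^+)$.

For $R$ as in Definition \ref{def:prismatic}, a \emph{perfect-prismatic $F$-crystal} is a compatible family of $\xi$-modules over $W(A^\flat)$ for $A\in\mathcal A_R$, where $\xi$ generates the kernel of $W(A^\flat)\to A$. A \emph{shtuka with fixed leg} on $\Spd R$ is a compatible family of $\xi$-modules over $\WW(B,B^+)$ for $(B,B^+)\in\cT_R$, where $\xi$ generates the kernel of $W(B^+)\to B^{\sharp+}$.
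\end{defn}

Only the ideal $(\xi)$ matters, and the kernels above are compatible with base change. Suppose that $\cP=\Vect$ and that $\xi$ is a product of $r$ primitive elements of degree one. By Lemma \ref{lem:tate}, a $\xi$-module over $\WW(B,B^+)$ is then a vector bundle on $\cY_S$ with a Frobenius isomorphism off $V(\xi)$, such that this isomorphism and its inverse are meromorphic. This is the usual notion of a shtuka with $r$ legs \cite[\S11.4]{SW}.

\begin{thm}\label{thm:frob}
\begin{enumerate}
\item For every pair $(R,R^+)$ and every $\xi\in W(R^+)$, pullback is an equivalence from $\xi$-modules over $\WW(R,R^+)$ to $\xi$-shtukas on $\Spd(R,R^+)$. The same holds with $\BB$ in place of $\WW$ on both sides.
\item For $R$ complete for a finitely generated ideal containing $p$, pullback is an equivalence from perfect-prismatic $F$-crystals on $R$ to shtukas with fixed leg on $\Spd R$.
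\end{enumerate}
\end{thm}

\begin{proof}
(1) The category of $\xi$-modules is the equalizer of the two functors
\[\cP(\WW(R,R^+))\rightrightarrows\cP(\WW(R,R^+)[1/\xi]),\qquad M\mapsto(\varphi^*M)[1/\xi],\quad M\mapsto M[1/\xi].\]
The category of $\xi$-shtukas is the equalizer of the limit of these diagrams over $\cT$. On the sources, the comparison functor is an equivalence by Theorem \ref{thm:pairs}. It therefore suffices to show that it is fully faithful on the targets.

For a ring $\Lambda$, the category $\cD(\Lambda[1/\xi])$ is a full subcategory of $\cD(\Lambda)$. By Lemma \ref{lem:torus} and Theorem \ref{thm:descent}(1), the functor
\[\cD(\WW(C)[1/\xi])\to\Tot\cD(\WW(C^{(\bullet)})[1/\xi])\]
is thus fully faithful for every $C\in\Ban_{(R,R^+)}$. So for $M,N\in\cP(\WW(R,R^+)[1/\xi])$ we may apply Proposition \ref{prop:kan} to $C\mapsto\Map(M_C,N_C)$, which gives the claim. The proof for $\BB$ is identical.

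(2) For $A\in\mathcal A_R$ in place of $R$, this is (1) together with Lemmas \ref{lem:adic} and \ref{lem:tilt}. The general case follows by taking the limit over $\mathcal A_R$, using the Kan extension along $g$ from the proof of Theorem \ref{thm:prismatic}.
\end{proof}

\subsection{Two cases described by a single ring}

A Frobenius structure often makes the limit over $\nu$ unnecessary. The method is the classical one of spreading out by Frobenius, as in \cite{KL}.

Let $R$ be discrete, and suppose that finitely many elements generate it as a perfect $R^+$-algebra. Let $\deg a$ be the infimum of the total degrees of the polynomials in these elements, with exponents in $\ZZ[1/p]_{\ge0}$, that represent $a$; put $\deg0=0$. The ring of overconvergent Witt vectors (cf.\ \cite{DLZ}) is
\[W^\dagger(R)=\Big\{\sum[a_n]\pi^n\in W(R):\deg a_n=O(n)\Big\}.\]

\begin{cor}\label{cor:dagger}
In this situation, let $\cP$ be $\Vect$ or $\Perf$. Then $\pi$-shtukas on $\Spd(R,R^+)$ are equivalent to objects $M\in\cP(W^\dagger(R))$ with an isomorphism $\varphi^*M[1/\pi]\cong M[1/\pi]$.
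\end{cor}

\begin{proof}
Put $\nu(a)=2^{\deg a}$ for $a\ne0$, and $\nu(0)=0$. Every $\mu\in\cN(R,R^+)$ satisfies $\mu\le\nu^{q^m}$ as soon as $\mu\le2^{q^m}$ on the generators. So the $\nu^{q^m}$ are cofinal, and $R$ is complete for each of them. For $m\in\ZZ$ put $W_m=\WW(R_{\nu^{q^m}})$. Then
\[W_{m+1}\subset W_m,\qquad\varphi\colon W_{m+1}\isom W_m,\qquad\bigcup_mW_m=W^\dagger(R).\]
Let $\cS_m$ be the category of $M\in\cP(W_{m+1})$ with an isomorphism $\varphi^*M[1/\pi]\cong M\otimes W_m[1/\pi]$. By Theorem \ref{thm:frob}, $\pi$-shtukas form the limit of the $\cS_m$ as $m\to\infty$. Since $\cP$ commutes with filtered colimits of rings, the other category in the statement is their colimit as $m\to-\infty$. It suffices to show that each $\cS_{m+1}\to\cS_m$ is an equivalence.

The rings $W_{m+2}\subset W_{m+1}$ are $\pi$-torsion free and have the same quotient $R$ modulo $\pi$. Beauville--Laszlo gluing \cite[Theorem 1.4 and Proposition 5.6]{Bha} therefore gives
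\[\cD(W_{m+2})=\cD(W_{m+1})\times_{\cD(W_{m+1}[1/\pi])}\cD(W_{m+2}[1/\pi]).\]
The same holds for $\Perf$, by passing to dualizable objects. It holds for $\Vect$ because the Tor-amplitude of a perfect complex is detected on residue fields.

An object of $\cS_{m+1}$ thus consists of $M\in\cP(W_{m+1})$, $N\in\cP(W_{m+2}[1/\pi])$, and isomorphisms
\[\alpha\colon N\otimes_{W_{m+2}}W_{m+1}\isom M[1/\pi],\qquad\Phi\colon\varphi^*N\isom M[1/\pi].\]
As $\varphi$ is an isomorphism, $(N,\Phi)$ is determined by $M$ up to contractible choice. Giving $\alpha$ is then the same as giving $\Phi\circ\varphi^*(\alpha)^{-1}\colon\varphi^*M[1/\pi]\to M\otimes W_m[1/\pi]$. Together with $M$, this is exactly the image of the object in $\cS_m$.
\end{proof}

Without Frobenius, the endomorphism ring of the unit $\cY$-bundle here is $\bigcap_mW_m$, defined by $\deg a_n=o(n)$. For $R=\FF_q[x^{1/p^\infty}]$ and $R^+=\FF_q$ this is strictly smaller than $W(R)$. So the growth conditions in Theorem \ref{thm:pairs} cannot be omitted.

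For the second case, let $R$ and $\nu_0$ be as in Lemma \ref{lem:adic}, and put $B_m=\BB(R_{\nu_0^{1/q^m}})$. Frobenius gives isomorphisms $B_m\cong B_{m+1}$, and hence an endomorphism $\varphi\colon B_0\cong B_1\to B_0$. If $R$ is discrete, then $B_0=W(R)[1/\pi]$.

\begin{cor}
Compatible families of objects of $\cP$ on the Fargues--Fontaine curves $Y_S/\varphi^\ZZ$, for $S\to\Spd(R,R)$, are equivalent to objects $M\in\cP(B_0)$ with an isomorphism $\varphi^*M\cong M$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:frob} with $\xi=1$, such families are the $\varphi$-equivariant objects of $\cP(\BB(R,R))$. By Lemma \ref{lem:adic}, the pro-ring $\BB(R,R)$ is $\varphi$-equivariantly isomorphic to the tower $\cdots\xrightarrow{\varphi}B_0\xrightarrow{\varphi}B_0$. So we obtain the limit, along $\varphi^*$, of the category of $\varphi$-equivariant objects of $\cP(B_0)$. On that category $\varphi^*$ is isomorphic to the identity.
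\end{proof}

\subsection{Group structure}

Take $\cP=\Vect$. In each of our categories, call a sequence short exact if all its evaluations are. For a flat affine group scheme $\mathcal G$ over $\mathcal O_E$, a \emph{$\mathcal G$-object} is an exact $\mathcal O_E$-linear tensor functor from the representations of $\mathcal G$ on finite free $\mathcal O_E$-modules.

\begin{cor}
The equivalences of Theorems \ref{thm:pairs}, \ref{thm:prismatic} and \ref{thm:frob} preserve and reflect short exact sequences. Hence they induce equivalences on groupoids of $\mathcal G$-objects.
\end{cor}

\begin{proof}
A three-term complex of vector bundles is short exact if and only if it is a fibre sequence of perfect complexes. In a limit of stable $\infty$-categories, fibre sequences are detected on the evaluations. The equivalences for $\cP=\Perf$ preserve and reflect fibre sequences and restrict to those for $\Vect$. Exactness with Frobenius structure is exactness of the underlying bundles. As all the functors are tensor functors, the last claim follows.
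\end{proof}

\end{document}
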